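\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=156mm,textheight=240mm,centering]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{mssproblem}{Problem (Misawa--Sawa--\v{S}piranec)}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\ii}{\mathrm i}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\mm}{\mathbf m}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rf}{\operatorname{ref}}
\renewcommand{\Re}{\operatorname{Re}}
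\renewcommand{\Im}{\operatorname{Im}}

\title{The Sizes of Rational Spherical Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Misawa, Sawa and \v{S}piranec proved that every sphere carries rational designs of every strength $t$.
We determine how many points such designs need.
On the circle, for all sufficiently large $t$, the possible sizes are exactly the positive multiples of one explicit integer.
On every other sphere we find the minimum size up to a constant factor.
Its order is $2^{3t/2-\mathsf s(t)}$ on $\mathbb S^2$, $2^{3t/2-\mathsf s(t)-\mathsf s(t+2)}$ on $\mathbb S^3$, and $2^t$ in each higher dimension, where $\mathsf s$ is the binary digit sum.
The main tool is a local--global principle for designs on distinct rational points that requires only polynomially many spare points.
\end{abstract}

\maketitle

\section{Introduction}

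Let $d\geq2$ and $t\geq1$, and let $\mu(F)$ be the average of a function $F$ over the unit sphere $\mathbb S^{d-1}\subseteq\R^d$.
A \emph{spherical $t$-design} \cite{DGS} is a nonempty finite set $\mathfrak X\subseteq\mathbb S^{d-1}$ such that
\[
\sum_{x\in\mathfrak X}F(x)=|\mathfrak X|\,\mu(F)
\]
for all polynomials $F$ of degree at most $t$.
It is \emph{rational} if $\mathfrak X\subseteq\Q^d$.
We write $\cN_d(t)$ for the set of sizes of rational spherical $t$-designs on $\mathbb S^{d-1}$.

With real coordinates, every size $N\geq C_dt^{d-1}$ occurs, by the theorem of Bondarenko--Radchenko--Viazovska \cite{BRV}.
The rational case goes back to a question of Bannai, and Cui--Xia--Xiang \cite{CXX} left it open even for $(d,t)=(2,4)$.
Misawa--Sawa--\v{S}piranec \cite[Theorem~3.11]{MSS} have now shown that $\cN_d(t)$ is never empty, together with analogous results for other homogeneous spaces.
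They also found $\cN_2(t)$ for $4\leq t\leq7$ and proved that $\min\cN_3(5)=192$.
Cheng--Hu--Yu \cite{CHY} independently obtained the same four minima on the circle, and a common divisor of $\cN_2(t)$ of size $t^{(1/2+o(1))t}$.
The following questions are taken from \cite[Problems~5.4 and~5.8(ii)]{MSS}.

\begin{mssproblem}
What is $\cN_2(t)$ for $t\geq8$, and when does its minimum equal its greatest common divisor?
For fixed $d\geq3$, how fast does $\min\cN_d(t)$ grow, and is it ever $O_d(t^{d-1})$?
\end{mssproblem}

We answer the first question for all large $t$, and the second in every dimension.
Let $\mathsf s(n)$ be the sum of the binary digits of $n$.
Put $r=\lfloor t/4\rfloor$ and $r_p=\lfloor t/(p+1)\rfloor$, and set
\begin{equation}\label{eq:D}
D(t):=2^{\min\{2,\,t-4r\}+8r+2\ord_2(r!)}\prod_{\substack{p\text{ prime}\\ p\equiv3\ (4)}}p^{2r_p+2\ord_p(r_p!)}.
\end{equation}

\begin{theorem}\label{thm:main}
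\leavevmode
\begin{enumerate}
\item[\rm(i)] There is an integer $t_0$ such that $\cN_2(t)=D(t)\Z_{>0}$ for every $t\geq t_0$.
\item[\rm(ii)] For all $t\geq1$, with absolute implied constants,
\[
\min\cN_3(t)\asymp2^{3t/2-\mathsf s(t)},\qquad
\min\cN_4(t)\asymp2^{3t/2-\mathsf s(t)-\mathsf s(t+2)}.
\]
\item[\rm(iii)] For each $d\geq5$ there is a constant $C_d$ such that, for all $t\geq1$, the set $\cN_d(t)$ contains no integer below $2^t$ and contains every integer $N\geq C_d2^t$.
\end{enumerate}
\end{theorem}

For $t=4,5,6,7$, formula \eqref{eq:D} gives $2304$, $4608$, $9216$, $9216$, which are the minima found in \cite{CHY,MSS}.
The next value is $D(8)=1\,040\,449\,536$, and Mertens' theorem for primes $p\equiv3\pmod4$ gives $\log D(t)=t\log t+O(t)$.

The three cases reflect the arithmetic of the form $x_1^2+\cdots+x_d^2$.
Call a prime $p$ \emph{isotropic} if this form has a nontrivial zero over $\Q_p$, and \emph{anisotropic} otherwise.
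For $d=2$ the anisotropic primes are $2$ and the primes $p\equiv3\pmod4$.
For $d=3,4$ the only one is $2$, and for $d\geq5$ there is none.
For a field $K$ of characteristic zero, let $Z(K)=\{x\in K^d:\sum x_j^2=1\}$, and let $\cP_t(K)$ be the space of polynomial functions of degree at most $t$ on $Z(K)$.
Monomials have rational averages, so $\mu$ extends linearly to $\cP_t(K)$.

\begin{definition}
Let $D_d(t)$ be the least positive integer such that $D_d(t)\mu(F)\in\Z_p$ whenever $p$ is anisotropic and $F\in\cP_t(\Q_p)$ takes its values in $\Z_p$.
\end{definition}

Thus $D_d(t)=1$ for $d\geq5$.
We show in Section~\ref{sec:divisor} that $D_2(t)=D(t)$, and that $D_3(t)$ and $D_4(t)$ have the orders in Theorem~\ref{thm:main}(ii).
The next theorem determines the greatest common divisor, and all large elements, of $\cN_d(t)$ at every strength.

\begin{theorem}\label{thm:large}
For each $d\geq2$ there is a constant $C_d$ with the following property.
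For all $t\geq1$, every element of $\cN_d(t)$ is a multiple of $D_d(t)$, and every multiple of $D_d(t)$ that is at least $C_d^{\,t}$ belongs to $\cN_d(t)$.
\end{theorem}

We have not computed $t_0$, so the minimum on the circle remains undetermined for $8\leq t<t_0$.
We do not treat the other spaces considered in \cite{MSS}.

Both theorems come from a local--global principle (Theorem~\ref{thm:global}).
We approximate real and $p$-adic designs by a set of rational points, and then cancel the error exactly by exchanging points in a small reserve.
This strategy is modelled on the absorbing method of R\"odl--Ruci\'nski--Szemer\'edi \cite{RRS}.
From \cite{MSS} we take the pigeonhole construction of Prouhet--Tarry--Escott relations, and the use of the sunflower lemma to replace multiplicities by disjoint blocks.
The new step is Lemma~\ref{lem:small}, which converts one short relation into short representations of all small vectors in a fine lattice.
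It uses a Frobenius congruence, an idea that appears in Dobrowolski's work on Lehmer's problem \cite{Dob} and in the dilation lemma of Kari--Szabados \cite{KS}.
The lower bound $2^t$ uses the congruence behind Arkhipov's lower bound in the Hilbert--Kamke problem \cite{Ark}.

Section~\ref{sec:circle} builds the reserve on the circle, and Section~\ref{sec:global} proves the local--global principle.
Section~\ref{sec:local} constructs $p$-adic designs, and Section~\ref{sec:divisor} evaluates $D_d(t)$.
The two theorems are deduced in Section~\ref{sec:sizes}.

Throughout, $d$ is fixed, and $C$ denotes a positive constant that depends only on $d$ and may change at each occurrence.
We write $\|\cdot\|$ for the maximum norm and $\be_j$ for the standard basis vectors.
Relative to a parameter $\theta\geq2$, a number is \emph{bounded} if it is at most $\theta^C$, and \emph{moderate} if it is at most $\exp(\theta^C)$.
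A vector or matrix over $\Q$ or $\Q(\ii)$ is moderate if its entries have moderate absolute values and a moderate common denominator.
By Cramer's rule, a surjective moderate matrix of bounded size has a moderate right inverse.

\section{Absorbing Sets on the Rational Unit Circle}\label{sec:circle}

In this section we construct small sets of rational points whose power sums can be adjusted without changing the number of points.
The result needed later is Proposition~\ref{prop:circle}.

Put $\T=\{z\in\Q(\ii):z\overline z=1\}$ and $\cO=\Z[\ii]^t$.
We multiply vectors in $\Q(\ii)^t$ coordinatewise.
The map $\Psi(z)=(z,z^2,\ldots,z^t)$ extends to a ring homomorphism on the group ring $\Q[\T]$, and for a finite set $A\subseteq\T$ we write $\Psi(A)=\sum_{z\in A}\Psi(z)$.

\begin{definition}\label{def:absorb}
A pair of finite sets $A\subseteq U$ in $\T$ \emph{absorbs} a vector $y$ if some $A'\subseteq U$ satisfies $|A'|=|A|$ and $\Psi(A')=\Psi(A)+y$.
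\end{definition}

In that case $(zA,zU)$ absorbs $\Psi(z)y$.
A disjoint union of pairs absorbs any sum of one absorbed vector from each pair.

For a prime $p\equiv1\pmod4$, write $p=\pi\overline\pi$ in $\Z[\ii]$ and put $g_p=\pi/\overline\pi$.
The $g_p$ are multiplicatively independent.
If $\Pi$ is a product of distinct such primes and $\gamma=\prod_{p\mid\Pi}g_p$, then
\begin{equation}\label{eq:ideal}
\Psi(\gamma^J)\cO+\Psi(\gamma^{-J})\cO=\prod_{k=1}^t\Pi^{-kJ}\Z[\ii]\supseteq\Pi^{-J}\cO\qquad(J\geq1).
\end{equation}

\subsection{Power sums with small coefficients}

Fix distinct primes $p_1,\ldots,p_6\equiv1\pmod4$ with product $\Pi$, and abbreviate $g_j=g_{p_j}$.
In the next three lemmas, $\theta=t\log\Pi$.
Put $\Gamma=\langle g_1,g_2\rangle$ and $\Omega_L=\{g_1^ag_2^b:|a|,|b|\leq L\}$.
For $P=\sum c_z[z]\in\Z[\Gamma]$, write $P^{[\ell]}=\sum c_z[z^\ell]$.

\begin{lemma}\label{lem:relation}
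There are a bounded integer $L_0$, an element $P\in\Z[\Gamma]$ supported in $\Omega_{L_0}$ with coefficients in $\{0,\pm1\}$, and a bounded prime $\ell>2\|P\|_1$, such that $\Psi(P)=0$ and no coordinate of $\Psi(P^{[\ell]})$ is zero.
\end{lemma}

\begin{proof}
For $A\subseteq\Omega_L$, the vector $\Psi(A)$ lies in $\Pi^{-tL}\cO$ and has norm at most $(2L+1)^2$.
It therefore takes at most $\exp(C\theta^2L)$ values, while there are $2^{(2L+1)^2}$ subsets.
For a bounded $L=L_0$, two distinct subsets have the same image.
Let $P=\sum c_z[z]$ be their difference, and let $s=\|P\|_1$ be the size of its support.

We claim that $u(j)=\sum c_zz^j$ has fewer than $8s$ integer zeros.
We use Skolem's $p$-adic method.
Every $z\in\T$ satisfies $z^4\equiv1\pmod3$ in $\Z_3[\ii]$.
The numbers $\lambda_z=\frac13\log z^4\in\Z_3[\ii]$ are distinct for $z\in\Gamma$, since $\Gamma$ is torsion-free.
For $0\leq j_0<4$,
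\[
u(j_0+4x)=\sum_{n\geq0}\frac{3^nb_n}{n!}x^n,\qquad b_n=\sum_zc_zz^{j_0}\lambda_z^n.
\]
The sequence $(b_n)$ is nonzero and satisfies a monic recurrence of order $s$ over $\Z_3[\ii]$.
Its least valuation $v_0$ is thus attained at some $n_0<s$.
The coefficient of $x^n$ has valuation at least $v_0+n/2$, and that of $x^{n_0}$ has valuation at most $v_0+n_0$.
By Strassmann's theorem, the number of zeros in $\Z_3$ is at most the last index of a coefficient of least valuation, which is at most $2n_0$.
This proves the claim.

The integers $k\ell$, with $1\leq k\leq t$ and $\ell>t$ prime, are distinct.
Hence one of the first $8s$ primes $\ell>\max\{t,2s\}$ has $u(k\ell)\neq0$ for all $1\leq k\leq t$.
\end{proof}

It is essential in the next lemma that $\kappa$ and $\rho$ do not depend on $L$.

\begin{lemma}\label{lem:small}
There are a moderate $\kappa\in(\Q(\ii)^\times)^t$ and bounded positive integers $\rho,L_1$ with the following property.
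For every $L\geq1$ and every $y\in p_1^{-L}\cO$ with $\|y\|\leq1$, there is $E\in\Z[\Gamma]$, supported in $\Omega_{L+L_1}$, with $\|E\|\leq\rho$ and $\Psi(E)=\kappa y$.
\end{lemma}

\begin{proof}
Put $X=[g_1]$.
The numbers $g_1^{\pm1},\ldots,g_1^{\pm t}$ are distinct.
Hence the $\Psi(X^j)$, $0\leq j<2t$, form a moderate $\Q$-basis of $\Q(\ii)^t$, and the kernel of $\Psi$ on $\Q[X^{\pm1}]$ is generated by the moderate polynomial
\[
G=\prod_{k=1}^tp_1^k(X-g_1^k)(X-g_1^{-k})\in\Z[X].
\]
The $\Z$-span of this basis contains $q'\cO$ for a moderate positive integer $q'$.
By \eqref{eq:ideal}, $q'y=\Psi(E_0)$ for some $E_0\in\Z[X^{\pm1}]$ with exponents in $[-L,L+2t)$.
Since $\|y\|\leq1$, we also have $q'y=\Psi(E_1)$ for some $E_1\in\Q[X]$ of degree less than $2t$ whose norm is moderate.
Write $E_0-E_1=GH$, and take integer and fractional parts coefficientwise.
Then
\[
E_2:=E_0-G\lfloor H\rfloor=E_1+G\{H\}
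\]
is integral, is supported in $\Omega_{L+2t}$, and has image $q'y$.
Moreover $\|E_2\|\leq2^m$ for a bounded integer $m$ that is independent of $L$ and $y$.

Take $P,L_0,\ell$ from Lemma~\ref{lem:relation}.
The Frobenius congruence shows that
\[
\delta:=\frac{P^{[\ell]}-P^\ell}{\ell}\in\Z[\Gamma],
\]
and $\Psi(\delta)=\Psi(P^{[\ell]})/\ell$ has no zero coordinate.
Put $L_1=2t+m\ell L_0$.
The binomial theorem gives $\delta^mE_2=(P^{[\ell]}/\ell)^mE_2+PH'$, where $H'\in\Q[\Gamma]$ is supported in $\Omega_{L+L_1-L_0}$.
Define
\[
E:=\delta^mE_2-P\lfloor H'\rfloor=(P^{[\ell]}/\ell)^mE_2+P\{H'\}.
\]
The first expression shows that $E$ is integral and that $\Psi(E)=\kappa y$ with $\kappa=q'\Psi(\delta)^m$.
Since $\|P^{[\ell]}/\ell\|_1<1/2$, the second shows that $\|E\|\leq\rho:=1+\|P\|_1$.
\end{proof}

\begin{lemma}\label{lem:sets}
There is a moderate positive integer $q$ such that, for every $L\geq1$, some pair $A\subseteq U$ absorbs every $y\in qp_1^{-L}\cO$ with $\|y\|\leq1/q$.
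The set $U$ has at most $(L\theta)^C$ elements.
Each has the form $\prod_{j=1}^6g_j^{a_j}$ with $|a_j|\leq(L\theta)^C$ and $a_3>0$.
\end{lemma}

\begin{proof}
Consider the $K^3$ points $g_3^ag_4^bg_5^c$ with $1\leq a,b,c\leq K$.
Their subsets have at most $2^s$ images under $\Psi$, where $s=\lceil C\theta^2K\rceil$.
Some arc of length $1/t$ contains at least $K^3/(7t)$ of the points.
Choose a bounded $K$ with $K^3\geq28t\rho s^2$.
The arc then contains at least $(4\rho s)^s$ subsets of size $s$, and at least $(2\rho s)^s$ of them have the same image.

By the sunflower lemma \cite{ER}, any family of more than $s!(2\rho-1)^s$ sets of size $s$ has $2\rho$ members whose pairwise intersections coincide.
Deleting the common intersection leaves disjoint nonempty sets $B_1,\ldots,B_{2\rho}$ with the same size and the same image $\beta$.
For $k\leq t$, the $k$-th powers of their points lie on an arc of length at most $1$.
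Hence $\beta$ has no zero coordinate.

Let $U$ be the union of the pairwise disjoint sets $zB_j$ and $zg_6B_j$, for $z\in\Omega_{L+L_1}$ and $1\leq j\leq2\rho$.
Given $E=\sum E_z[z]$ as in Lemma~\ref{lem:small}, form $A_E\subseteq U$ by selecting $zg_6B_j$ when $j\leq\rho+E_z$, and $zB_j$ otherwise.
Then $|A_E|=|A_0|$ and
\[
\Psi(A_E)-\Psi(A_0)=\beta\,(\Psi(g_6)-1)\,\Psi(E).
\]
The vector $\kappa'=\beta(\Psi(g_6)-1)\kappa$ is moderate and invertible.
Take $A=A_0$, and choose a moderate $q$ with $q/\kappa'\in\cO$ and $\|1/\kappa'\|\leq q$.
To absorb $y$, apply Lemma~\ref{lem:small} to $y/\kappa'$.
\end{proof}

\subsection{Cancelling the denominators of the reserve}

In Lemma~\ref{lem:sets}, the vector $\Psi(A)$ may have larger denominators than the vectors that the pair absorbs.
We repair this with two pairs, each of which cancels the denominators of the other.

\begin{proposition}\label{prop:circle}
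Let $\sigma$ be a positive even integer, and put $\theta=2t+\log\sigma$.
There are a moderate positive multiple $q$ of $\sigma$ and a bounded prime $p_0\nmid q$ with the following property.
For every integer $L\geq\theta^C$, there is a pair $A\subseteq U$ in $\T$ with
\[
|U|\leq L^C,\qquad\Psi(A)\in p_0^{-L}\cO,
\]
which absorbs every $y\in qp_0^{-L}\cO$ with $\|y\|\leq1/q$.
The denominator of each element of $U$ has a prime factor that does not divide $\sigma$.
\end{proposition}

\begin{proof}
Divide the first $6K$ primes $p\equiv1\pmod4$ with $p\nmid\sigma$ into groups of six, with products $\Pi_1,\ldots,\Pi_K$.
These primes are at most $(K+\theta)^C$.
The integers $q_1,\ldots,q_K$ given by Lemma~\ref{lem:sets} thus have at most $(\theta\log K)^C$ prime factors each.
For a suitable bounded $K$, this is less than $(K-1)/2$.
Then fewer than $\binom K2$ ordered pairs $(i,j)$ have $\gcd(q_i,\Pi_j)>1$.
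After renumbering,
\begin{equation}\label{eq:coprime}
\gcd(q_1,\Pi_2)=\gcd(q_2,\Pi_1)=1.
\end{equation}
Let $p_0$ and $p_0'$ be the primes that play the role of $p_1$ in these two groups.
Let $q$ be the product of $\sigma$, the largest divisor of $q_1$ prime to $\Pi_1$, and a power of $2$ between $4q_1$ and $8q_1$.
It is prime to $\Pi_1\Pi_2$.

Given $L$, take the pairs $(A_i,U_i)$, $i=1,2$, from Lemma~\ref{lem:sets}.
Put $\Delta_1=q_1p_0^{-L}$ and $\Delta_2=q_2(p_0')^{-L}$.
Choose $J$ with $L\leq J\leq L^C$ and $\Pi_i^J\Psi(A_i)\in\cO$.
Set
\[
\gamma_i=\prod_{p\mid\Pi_i}g_p,\qquad
\mathfrak a_i=\prod_{k=1}^t\Pi_i^{-kJ}\Z[\ii],\qquad
\Lambda=\Delta_1\mathfrak a_2+\Delta_2\mathfrak a_1.
\]
Let $(A^*,U)$ be the union of the pairs $\gamma_2^j(A_1,U_1)$ and $-\gamma_1^j(A_2,U_2)$ for $|j|\leq J$.
The union is disjoint by multiplicative independence.

We claim that $(A^*,U)$ absorbs every $y\in\Lambda$ with $\|y\|\leq1/(2q_1)$.
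By \eqref{eq:ideal}, each element of $\mathfrak a_i$ can be written as $\sum_{|j|\leq J}\Psi(\gamma_i^j)a_j$ with $a_j\in\cO$.
Since $\Pi_i^t\Psi(\gamma_i^{\pm1})\in\cO$, multiples of $\Pi_i^t$ in $a_j$ can be carried to the neighbouring index nearer to $0$.
We may therefore arrange that $\|a_j\|\leq\Pi_i^t$ for $j\neq0$.

Split $y$ into a part in $\Delta_2\mathfrak a_1$ and a part in $\Delta_1\mathfrak a_2$.
Perform this carrying on the first part.
Then reduce its coefficient $a_0$ modulo $q_1$ and move the excess to the second part, which is possible because $q_1\Delta_2\cO\subseteq\Delta_1\mathfrak a_2$.
Finally, perform the carrying on the second part.
This expresses $y$ as a sum of $4J+2$ terms, one in the lattice of each constituent pair.
All terms except the one for $(A_1,U_1)$ have norm at most $q_1q_2(\Pi_1\Pi_2)^t5^{-L}$.
For $L\geq\theta^C$, their norms total at most $1/(2q_1q_2)$.
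The remaining term then has norm at most $1/q_1$, and the claim follows.

Put $\mathfrak a=\mathfrak a_1\mathfrak a_2$.
We have $q\mathfrak a\subseteq\Lambda$: at primes dividing $\Pi_1\Pi_2$ this follows from \eqref{eq:coprime}, and at the other primes from the definition of $q$.
Also $\Psi(A^*)\in\mathfrak a=q\mathfrak a+\cO$ and $qp_0^{-L}\cO\subseteq q\mathfrak a$.
Hence some $y_0\in q\mathfrak a$ satisfies
\[
\Psi(A^*)+y_0\in p_0^{-L}\cO,\qquad\|y_0\|\leq qp_0^{-L}\leq1/q.
\]
Let $A$ be a set obtained from $A^*$ by absorbing $y_0$.
For $y$ as in the statement, the claim applies to $y_0+y$, because $2/q\leq1/(2q_1)$.
\end{proof}

\section{A Local--Global Principle}\label{sec:global}

We first transfer the reserve to the sphere, and then use it to turn local designs into rational ones.

The monomials $x^\alpha$ with $|\alpha|\leq t$ and $\alpha_d\leq1$ form a basis of $\cP_t(K)$.
Let $R=O(t^{d-1})$ be the number of nonconstant ones.
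Define the \emph{moment vector} of a point, and of a finite multiset, by
\[
\bv(x)=\bigl(x^\alpha-\mu(x^\alpha)\bigr)_{\alpha\neq0}\in K^R,\qquad\bv(\mathfrak X)=\sum_{x\in\mathfrak X}\bv(x).
\]
The design condition is $\bv(\mathfrak X)=0$.
We regard $K^R$ as the space of functionals on $\cP_t(K)$ that vanish on constants.
An orthogonal matrix $\gamma$ acts on this space, and $\gamma\bv(x)=\bv(\gamma x)$.
The entries of the resulting $R\times R$ matrix are integer polynomials of degree at most $t$ in the entries of $\gamma$, with coefficients of size at most $C^t$.
Absorption on $Z(\Q)$ is defined as in Definition~\ref{def:absorb}, with $\bv$ in place of $\Psi$.
We use the reflections and the stereographic parametrization
\[
\rf(u)x=x-\frac{2\langle x,u\rangle}{\langle u,u\rangle}u,\qquad
\operatorname{st}(s)=\frac{(2s,\ \langle s,s\rangle-1)}{\langle s,s\rangle+1}\quad(s\in K^{d-1}).
\]

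\begin{proposition}\label{prop:sphere}
Put $\theta=2t$.
There are a moderate positive even integer $q$, with $q\mu(x^\alpha)\in\Z$ for $|\alpha|\leq t$, and a bounded prime $p_0\nmid q$ with the following property.
For every integer $L\geq\theta^C$, there is a pair $A\subseteq U$ in $Z(\Q)$ with $|U|\leq L^C$ and $\bv(A)\in q^{-1}p_0^{-L}\Z^R$, which absorbs every $y\in qp_0^{-L}\Z^R$ with $\|y\|\leq1/q$.
\end{proposition}

\begin{proof}
Let $\mathcal G=\operatorname{st}(\{1,\ldots,2t+1\}^{d-1})$.
A function in $\cP_t(\Q)$ that vanishes on $\mathcal G$ is zero.
For each $a<b$, let $\T$ act on $Z(\Q)$ by multiplying $x_a+\ii x_b$.
For each orbit that meets $\mathcal G$, choose one point $x\in\mathcal G$ on it and put $c(z)=z\cdot x$.
Note that $x_a^2+x_b^2\neq0$.
We have $\bv(c(z))=w_c+\phi_c(\Psi(z))$, with a moderate vector $w_c$ and a moderate $\Q$-linear map $\phi_c:\Q(\ii)^t\to\Q^R$.

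The images of the $\phi_c$ span $\Q^R$.
Indeed, if $F\in\cP_t(\Q)$ is annihilated by all of them, then $F(z\cdot x)-F(x)$ vanishes on $\mathcal G$ for every coordinate plane and every $z\in\T$.
By density, $F$ is then invariant under all coordinate rotations, so it is constant.
Thus $\bigoplus_c\phi_c$ has a moderate right inverse $\psi$.

Let $\sigma$ be a moderate even integer that exceeds the operator norm of $\psi$.
We also require it to clear the denominators of $\psi$, the $\phi_c$, the $w_c$, the $\mu(x^\alpha)$, the points $x\in\mathcal G$, and the numbers $(x_a^2+x_b^2)^{-1}$.
Proposition~\ref{prop:circle} gives $q'$, $p_0$ and a pair $(A',U')$.
Put $q=\sigma q'$, and let $(A,U)$ be the union of the pairs $(c(A'),c(U'))$.

This union is disjoint.
For $z\in U'$, the coordinates of $c(z)$ whose denominators have a prime factor not dividing $\sigma$ are exactly the coordinates $a$ and $b$.
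So the point determines the plane, and hence the orbit.
The assertion on $\bv(A)$ follows from the choice of $\sigma$.
To absorb $y$, absorb the component of $\psi(y)$ on each orbit.
\end{proof}

\begin{theorem}\label{thm:global}
For every $C_0>0$ there is $C_1=C_1(d,C_0)$ with the following property.
Let $N$ be a positive integer, put $\theta=2t+\log N$, and suppose that $N\geq\theta^{C_1}$.
Assume that every prime $p$ satisfies the following condition.
\begin{enumerate}
\item[$(\mathrm L_p)$] Let $n\leq\theta^{C_1}$ and $a\geq1$, and let $y\in p^{-a}\Z_p^R$ be the moment vector of a multiset of $n$ points of $Z(\Q_p)$.
Then $-y$ is the moment vector of a multiset of $N-n$ points of $Z(\Q_p)$ whose coordinates have valuation at least $-(2at)^{C_0}$.
\end{enumerate}
Then $N\in\cN_d(t)$.
\end{theorem}

\begin{proof}
In this proof, constants may also depend on $C_0$.
Take $q,p_0$ from Proposition~\ref{prop:sphere}, and let $S$ consist of $\infty$ and the primes dividing $q$.
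By \cite{BRV}, there is $n_0\leq Ct^{d-1}$ such that real $t$-designs exist in every size at least $n_0$.

We use two bounded integers $K$ and $L$.
Let $(A,U)$ be the pair for this $L$, and put
\[
\gamma_0=\rf(\be_1),\qquad n=(K+1)|A|,\qquad y=(K+1)\gamma_0\bv(A).
\]
The reflection $\gamma_0$ acts on $\Z^R$ by changes of sign.
We choose $C_1$ last, so that $2n_0(K+1)|U|\leq\theta^{C_1}\leq N$.
Subject to this inequality, none of the bounds in Steps 1--3 depends on $K$ or $L$.
The values of $K$ and $L$ required in Steps 3 and 4 can therefore be fixed at the outset.

\emph{Step 1: local solutions with small support.}
For $p\mid q$, apply $(\mathrm L_p)$ with $a=\ord_pq$.
This gives $N-n$ points with moment vector $-y$, and one moderate power of $q$ clears their denominators for all $p\mid q$.
Over $\R$, complete each of the $n$ given points to a rotated design of size $n_0$, and add a design of size $N-nn_0$.
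This also gives $N-n$ points with moment vector $-y$.
Group all these points arbitrarily into a multiset of $N-n$ tuples $(x_w)_{w\in S}$.

Put $\varepsilon=1/(8qN)$.
Label a tuple by the classes $\bv(x_p)\bmod q\Z_p^R$ and by a nearest point of $\varepsilon\Z^R$ to $\bv(x_\infty)$.
We now use the exchange argument of Eisenbrand--Shmonin \cite{ES}.
The size and label sum of a subset of the support take a moderate number $M$ of values.
If the support has more than $\log_2M$ elements, it has two disjoint nonempty subsets with equal size and equal label sum.
Transfer multiplicity from one subset to the other until a tuple disappears.
Repetition yields a multiset with bounded support and with the original size and label sum.
Its moment vector is $-y$ modulo $q\Z_p^R$ for $p\mid q$, and is within $N\varepsilon$ of $-y$ over $\R$.

\emph{Step 2: distinct rational points.}
Let $Q$ be a sufficiently large moderate power of $q$.
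Write $x_w=\rf(u_w)\rf(u_w')\be_1$, where $u_w'\in\{\be_1,\be_2\}$ and $u_w=x_w\pm\be_1$.
The two possible values of $\langle u_w,u_w\rangle$ add up to $4$.
We can thus choose the sign so that this value is at least $2$ for $w=\infty$, and has valuation at most $\ord_p4$ for $w=p$.

Apply the Chinese remainder theorem and then translate by a vector of $Qp_0^{-f}\Z^d$, with $f$ bounded.
This gives moderate rational vectors $u,u'$ that agree with $u_p,u_p'$ modulo $Q$ and lie within $1/Q$ of $u_\infty,u_\infty'$.
The moderate rational point $x=\rf(u)\rf(u')\be_1$ therefore approximates the tuple, at all places of $S$, to any prescribed moderate precision once $Q$ is large enough.

Let $m=\lceil\log_2(2N)\rceil$.
Among the distinct points
\[
\frac{1+jQ^2+Q\ii}{1+jQ^2-Q\ii}\in\T\qquad(1\leq j\leq3^m),
\]
choose $h_1,\ldots,h_m$ successively so that all $2^m$ subproducts are distinct.
At most $3^{k-1}$ values of $h_k$ are excluded, so this is possible.
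The subproducts are congruent to $1$ modulo $Q$ and lie within $2m/Q$ of $1$.
Let them rotate $x$ in a coordinate plane on which $x$ has nonzero projection.
Each occurrence of the tuple then has at least $2N$ candidate replacements.

Choose replacements greedily.
We obtain a set $\mathfrak X\subseteq Z(\Q)\setminus\gamma_0U$ of $N-n$ distinct points, with a moderate common denominator, such that
\begin{equation}\label{eq:approx}
\bv(\mathfrak X)+y\in q\Z_p^R\quad(p\mid q),\qquad\|\bv(\mathfrak X)+y\|\leq2N\varepsilon=\frac1{4q}.
\end{equation}

\emph{Step 3: the remaining denominators.}
The lattice $\Z^R$ has moderate index in $\Z^R+\sum_{x\in\mathfrak X}\Z\bv(x)$.
Hence, for a bounded $K$, the larger lattice is generated by $\Z^R$ and vectors $\bv(x^{(1)}),\ldots,\bv(x^{(K)})$ with $x^{(j)}\in\mathfrak X$, repetitions being allowed.

Fix $j$ and write $x=x^{(j)}=\rf(u)\be_1$ with a moderate $u\in\Z^d$.
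Let $b$ be the largest divisor of $\langle u,u\rangle$ prime to $q$.
Choose a moderate $u_j\in\Z^d$ with
\[
u_j\equiv u\pmod{b^3},\qquad u_j\equiv\be_1\pmod Q,
\]
whose direction is within $1/Q$ of $\be_1$, and put $\gamma_j=\rf(u_j)$.
We may also require $\gamma_jU$ to avoid $\mathfrak X$ and $\gamma_0U,\ldots,\gamma_{j-1}U$.
Indeed, this excludes at most $2N^2$ proper linear subspaces.
The admissible vectors include a grid of moderate vectors with $2N^2+1$ points on each side, and these subspaces cannot cover it.

For $p\mid b$, the entries of $\gamma_j-\rf(u)$ lie in $b\Z_p$, and $bx\in\Z_p^d$.
Thus $\gamma_jx=\be_1+(\gamma_j-\rf(u))x$ is $p$-integral.
For $p\nmid qb$, the point $x$ itself is $p$-integral.
Consequently
\begin{equation}\label{eq:poles}
\bv(x^{(j)})\in\Z_p^R+\gamma_j\Z_p^R\qquad(p\nmid q).
\end{equation}

\emph{Step 4: absorption.}
The disjoint union of $\mathfrak X$ and $\gamma_0A,\ldots,\gamma_KA$ has $N$ points.
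Let $-e$ be its moment vector.
For $Q$ large enough, the $\gamma_j$ act on $\Z_p^R$ as $\gamma_0$ modulo $q^2$ for $p\mid q$, and $\sum_j\|(\gamma_j-\gamma_0)\bv(A)\|\leq1/(4q)$.
So \eqref{eq:approx} gives $\|e\|\leq1/(2q)$ and $e\in q\Z_p^R$ for $p\mid q$.
At the other primes we use \eqref{eq:poles} and $\bv(A)\in p_0^{-L}\Z_p^R$.
Since membership of a lattice can be tested prime by prime,
\[
e=qp_0^{-L}\sum_{j=0}^K\gamma_ja_j\qquad\text{with }a_j\in\Z^R.
\]
For $j\geq1$, a moderate integer $B_j>0$ satisfies $B_j\gamma_j\Z^R\subseteq\Z^R$.
Reduce $a_j$ modulo $B_j$ and carry the excess into $a_0$.
For a sufficiently large bounded $L$, we then have $\|qp_0^{-L}a_j\|\leq1/q$ for $j\geq1$, and the sum of the terms with $j\geq1$ has norm at most $1/(2q)$.
It follows that $\|qp_0^{-L}a_0\|\leq1/q$ as well.
Each pair $(\gamma_jA,\gamma_jU)$ absorbs its term.
The resulting set has $N$ distinct rational points and moment vector zero.
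\end{proof}

\section{Designs over $p$-adic Fields}\label{sec:local}

This section supplies the conditions $(\mathrm L_p)$.
Repeated points are allowed throughout.
We prove one lemma for large primes and one for small primes, and then treat the isotropic and anisotropic cases in turn.

\subsection{Two representation lemmas}

\begin{lemma}\label{lem:weil}
Let $p>(4t)^4$, and let $\mathcal A$ be $\Z_p\times\Z_p$ or the ring of integers of the unramified quadratic extension of $\Q_p$.
For $n\geq12t$, every vector of $\mathcal A^t$ is a sum of $n$ vectors $(z,\ldots,z^t)$ with $z\in\mathcal A$ of norm one.
\end{lemma}

\begin{proof}
We use Weil's bound \cite{Weil,Bom} in the following form.
If a nonconstant rational function on $\mathbb P^1$ over $\mathbb F_p$ has at most two geometric poles, each of order at most $t<p$, then its exponential sum over the points that are not poles has modulus at most $2t\sqrt p$.
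The norm-one curve is a projective line with two geometric points removed.
So a nontrivial character of $(\mathcal A/p)^t$ has mean of modulus at most $(2t\sqrt p+1)/(p-1)<p^{-1/4}$ on the vectors $(z,\ldots,z^t)$.
As there are $p^{2t}$ characters, every residue class is a sum of any given number $n'\geq9t$ of these vectors.

Fix $2t+1$ further points $z_j$ that are distinct modulo $p$, and solve the equations modulo $p$ with the other points.
The Jacobian $(kz_j^k)_{0<|k|\leq t,\,j}$ has rank $2t$ modulo $p$, so Hensel's lemma lifts the solution.
\end{proof}

A \emph{chart} is a map $P/Q:\Z_p^{d-1}\to\Q_p^R$, where $P$ is a vector of polynomials, $Q\in1+p\Z_p[s_1,\ldots,s_{d-1}]$, and both have degree at most $2t$ in each variable.
Finitely many charts define a map $c$ on the disjoint union of their domains.
Let $M'$ be the $\Z_p$-span of all values of its first partial derivatives.
Partition the domain of $c$ into \emph{cells}, each of which is a union of residue classes modulo $p^5$.

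\begin{lemma}\label{lem:cells}
Let $\lambda$ be a positive integer such that $\lambda(c(s)-c(s'))\in M'$ whenever $s,s'$ lie in one cell.
Let $y=\sum n_sc(s)$ be a finite $\Z_p$-linear combination whose total weight on each cell is an integer at least $5Rtp^6\lambda$.
Then $y$ is the sum of $c$ over a multiset whose number of points in each cell equals that weight.

If the cells are the individual residue classes modulo $p^5$, one may take $\lambda\leq2^{t/4}$.
\end{lemma}

\begin{proof}
We use the following fact, due to Amice \cite{Ami}:
\[
\lfloor k/p^j\rfloor!\binom{s_0+p^jX}{k}\in\Z_p[X]\qquad(s_0\in\Z_p).
\]
It holds because, for each $l\leq j$, at least $\lfloor k/p^l\rfloor$ linear factors of the numerator are divisible by $p^l$.

Restrict a chart to a coordinate line.
The polynomial $Q^2c'$ has degree at most $4t$ and values in $M'$, so it is an $M'$-combination of the $\binom Xk$ with $k\leq4t$.
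Therefore
\begin{equation}\label{eq:amice}
\lfloor4t/p^j\rfloor!\;c'(s_0+p^jX)\text{ is a power series with coefficients in }M'.
\end{equation}
Take $j=4$ and integrate from $0$ to a point of $p\Z_p$.
This shows that $\lfloor4t/p^4\rfloor!\,(c(s)-c(s'))\in M'$ when $s\equiv s'\pmod{p^5}$, first on coordinate lines and then in general.
The $p$-part of this factorial is at most $p^{4t/(p^4(p-1))}\leq2^{t/4}$, which proves the last assertion.

Now let $j\geq4$ be least with $p^j>4t$, so that $p^{j+2}\leq4tp^6$.
Every generating set of a finitely generated torsion-free $\Z_p$-module contains a basis.
Choose a basis of $M'$ that consists of partial derivatives $b_i$ at no more than $R$ points.
Move the $i$-th point by $p^{j+2}X_i$ in the corresponding coordinate direction.
By \eqref{eq:amice}, the sum of $c$ changes by
\[
p^{j+2}\Bigl(\sum_iX_ib_i+pG(X)\Bigr),
\]
where $G$ is a convergent power series with coefficients in $M'$.
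By Hensel's lemma, these moves produce every vector of $p^{j+2}M'$.
They keep all points in their cells.

Let $M$ be the span of the differences $c(s)-c(s')$ within cells, and choose a basis of $M$ among these differences.
For each basis element, take $\lambda p^{j+2}$ copies of $s'$.
Replacing some copies by $s$ produces every class of $M$ modulo $\lambda p^{j+2}M$, and this submodule lies in $p^{j+2}M'$.
We have now used at most $5Rtp^6\lambda$ points in all.
Add arbitrary points until each cell contains the prescribed number.
The sum of $c$ then differs from $y$ by an element of $M$, which the two kinds of moves cancel.
\end{proof}

\subsection{Isotropic primes}

Points of $Z(\Q_p)$ with large denominators lie close to the null cone after scaling.
We find a nonsingular solution on the cone and deform it.

\begin{proposition}\label{prop:iso}
There are constants $C,C_0$, depending only on $d$, with the following property.
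If $p$ is isotropic, $a\geq1$ and $n\geq C2^t$, then every $y\in p^{-a}\Z_p^R$ is the moment vector of $n$ points of $Z(\Q_p)$ whose coordinates have valuation at least $-(2at)^{C_0}$.
\end{proposition}

\begin{proof}
Put $\theta=2t$.
Choose coordinates $(\xi,\eta,w)$ in which the quadratic form is $\xi\eta+f(w)$.
For odd $p$, the change of coordinates can be taken in $\mathrm{GL}_d(\Z_p)$, with $f=-w_1^2+w_2^2+\cdots+w_{d-2}^2$ (and $f=0$ if $d=2$).
For $p=2$, fix a change of coordinates for which $f$ has integer coefficients.

Let $H=(H_1,\ldots,H_R)$ be a moderate integral basis of the homogeneous polynomials of degrees $1,\ldots,t$ that are harmonic for this form.
Then $\mu(H_i)=0$, and $1,H_1,\ldots,H_R$ is a basis of $\cP_t(\Q_p)$.
For $(s,b)\in\Z_p\times\Z_p^{d-2}$, put
\[
c_+(s,b)=s(1,-f(b),b),\qquad c_-(s,b)=s(-f(b),1,b).
\]
The maps $H\circ c_\pm$ are charts.
Let $\mathcal G$ consist of one copy of $\{1,\ldots,2t+1\}^{d-1}$ in each domain.

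We claim that $\mathcal G$ extends to a multiset of at most $C2^t$ points on which the sum of $H\circ c_\pm$ is zero.
For $p>(4t)^4$, Lemma~\ref{lem:weil} gives, for each $(s,b)\in\mathcal G$, numbers $s_1,\ldots,s_{12t}\in\Z_p$ with $s^k+\sum s_j^k=0$ for $1\leq k\leq t$.
By homogeneity, it suffices to add the points $(s_j,b)$.

For $p\leq(4t)^4$, put $J=p^5$ and $m=p^{\lceil(t+1)/(p-1)\rceil}$.
If $\zeta^J=1$ and $\zeta\neq1$, then $m/(\zeta-1)^{t+1}$ is an algebraic integer.
Fourier inversion thus gives $G\in\Z[X]$ with $G(1)=0$ and $G(\zeta)=-mJ/(\zeta-1)^{t+1}$ for all these $\zeta$.
Hence
\[
\sum_sn_sX^s:=mJ+(X-1)^{t+1}G(X)\equiv m(1+X+\cdots+X^{J-1})\pmod{X^J-1}.
\]
The integers $n_s$ have sum $m$ on each residue class modulo $J$, and $\sum n_ss^k=0$ for $1\leq k\leq t$.
Give weight $n_s$ to $(s,b)$ in both domains, for every $b\in\{0,\ldots,J-1\}^{d-2}$.
Multiply all weights by the least positive integer that makes the cell weights at least $5Rtp^62^{t/4}+|\mathcal G|$.
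Subtract $\mathcal G$ and apply Lemma~\ref{lem:cells}.
This produces the required multiset, with at most
\[
2p^{5(d-1)}\bigl(m+5Rtp^62^{t/4}+|\mathcal G|\bigr)
\]
points.
The bound is $O(2^t)$ for $p=2$, and is $O(t^C3^{t/2})$ for odd $p\leq(4t)^4$.
The claim follows.

The derivatives $\partial_s(H\circ c_\pm)$ at the points of $\mathcal G$ have rank $R$.
Indeed, suppose that they all vanish for a linear combination $F$ of the $H_i$.
Then $\partial_s(F\circ c_\pm)=0$ identically, so $F$ vanishes on the null cone.
Each homogeneous part of $F$ is then harmonic and divisible by the quadratic form, and hence is zero.
Some $R\times R$ minor is therefore a nonzero moderate integer.
Let $e$ be a bounded integer that is at least the valuation of this minor and the valuations of $1,\ldots,2t+1$.

Discard the points with $\ord_ps>2e$.
The sum remains zero modulo $p^{2e+1}$.
For a large integer $A$, replace $c_+$ by
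\[
\widetilde c_+(s,b)=\bigl(s,\ p^{2A}/s-sf(b),\ sb\bigr),
\]
and replace $c_-$ in the same way.
The points $p^{-A}\widetilde c_\pm(s,b)$ lie on $Z(\Q_p)$.
Add $n'$ copies of $\be_1$ to bring their number to $n$.
It remains to solve
\[
\sum H_i(\widetilde c_\pm(s,b))=p^{A\deg H_i}\bigl(y(H_i)-n'H_i(\be_1)\bigr)\qquad(1\leq i\leq R).
\]
For $A=a+\lceil Ct\rceil+2e+2$, these equations hold modulo $p^{2e+1}$.
Move the $R$ chosen values of $s$ by $p^{e+1}X_i$.
If $\mathsf J$ is the matrix of the chosen minor, the system becomes
\[
p^{e+1}\mathsf JX+p^{2e+1}b_0+p^{2e+2}G_0(X)=0,
\]
with $b_0\in\Z_p^R$ and convergent integral power series $G_0$.
Since $p^e\mathsf J^{-1}$ is integral, Hensel's lemma gives a solution.
All coordinates of the resulting points have valuation at least $-A-C$.
\end{proof}

\subsection{Anisotropic primes}

For anisotropic $p$, the coordinates of points of $Z(\Q_p)$ have valuation at least $-1$.
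The compact group $\mathrm O(d,\Q_p)$ acts transitively on $Z(\Q_p)$.

\begin{proposition}\label{prop:aniso}
There are a constant $C$ and a positive integer $C_2$, depending only on $d$, with the following property.
Let $p$ be anisotropic, and let $y$ be the moment vector of $n$ points of $Z(\Q_p)$.
Then $-y$ is the moment vector of $N-n$ points of $Z(\Q_p)$ in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $D_d(t)\mid N$ and $N-n\geq C^t$;
\item[\rm(b)] $d\in\{3,4\}$ and $N=kC_2D_d(t)$, where $k$ is an integer with $kD_d(t)-n\geq C2^{t/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $p>(4t)^4$, then $d=2$ and Lemma~\ref{lem:weil} applies.
Suppose that $p\leq(4t)^4$.
The evaluations at points span a $\Z_p$-lattice in the dual of $\cP_t(\Q_p)$, and its dual lattice consists of the $\Z_p$-valued functions.
By the definition of $D_d(t)$, there is therefore a finite combination
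\begin{equation}\label{eq:signed}
\sum n_x\bv(x)=0,\qquad n_x\in\Z_p,\qquad\sum n_x=D_d(t).
\end{equation}
Cover $Z(\Q_p)$ by finitely many maps $s\mapsto\gamma\operatorname{st}(ps)$, with $\gamma\in\mathrm O(d,\Q_p)$ chosen independently of $t$.
Their composites with $\bv$ are charts.

For (a), use a single cell.
Multiply \eqref{eq:signed} by $N/D_d(t)$ and subtract the given points.
By Lemma~\ref{lem:cells}, it suffices to find an admissible $\lambda\leq tp^C64^t$.
By duality, we must show that $|F(x)-F(x')|_p\leq tp^C64^t$ for all points $x,x'$, whenever $F\in\cP_t(\Q_p)$ has integral partial derivatives in all charts.

The derivatives of such an $F$ along integral tangent vectors have absolute value at most $p^C$.
For $p=2$ this follows from compactness.
For odd $p$ we have $d=2$, and the derivative of a parametrization is $2p/(1+p^2s^2)$ times a unit tangent vector.

Choose a primitive $u\in\Z_p^d$ orthogonal to $x$ such that $x'$ lies in the span of $x$ and $u$.
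Put $\nu=\langle u,u\rangle$; anisotropy gives $\ord_p\nu\leq\ord_p4$.
On the conic $\{ax+bu:a^2+\nu b^2=1\}$, the coordinate $z=a+b\sqrt{-\nu}$ has absolute value $1$, and $F=\sum_{|k|\leq t}a_kz^k$.
The derivative $F_1=\sum ka_kz^k$ has absolute value at most $p^C$ there.
Substitute $z=(1+s\sqrt{-\nu})/(1-s\sqrt{-\nu})$.
Then $(1+\nu s^2)^tF_1$ is a polynomial in $s$ of degree at most $2t$, with absolute value at most $p^C$ on $\Z_p$.
Its coefficients thus have absolute value at most $p^C|(2t)!|_p^{-1}\leq p^C4^t$.
Since
\[
\frac{s^j}{(1+\nu s^2)^t}=\frac{(z-1)^j(z+1)^{2t-j}}{(\sqrt{-\nu})^j(4z)^t},
\]
we obtain $|ka_k|_p\leq p^C64^t$, which proves (a).

For (b), we have $p=2$, and we use the individual residue classes modulo $2^5$ as cells.
Their images are compact and open.
Choose an open normal subgroup $G_1$ of $\mathrm O(d,\Q_2)$ that preserves all these images.
Sum the translates of \eqref{eq:signed} over coset representatives for $G_1$.
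Each $G_1$-orbit then has the same weight, a positive multiple of $D_d(t)$.

For each cell, lift one copy of this combination to the domains of the charts.
Do so in such a way that every orbit is lifted into a single cell and the given cell receives an orbit.
The sum of these lifts has total weight $C_2D_d(t)$, with $C_2$ independent of $t$, and its weight on each cell is an integer at least $D_d(t)$.
Multiply by $k$, subtract the given points, and apply Lemma~\ref{lem:cells} with $\lambda\leq2^{t/4}$.
\end{proof}

\section{Local Divisibility on $\mathbb S^1$, $\mathbb S^2$ and $\mathbb S^3$}\label{sec:divisor}

We compute $D_2(t)$ exactly, and $D_3(t)$ and $D_4(t)$ up to constant factors.
In particular, these integers exist.

\subsection{The unit circle}

\begin{proposition}\label{prop:D2}
For every $t\geq1$, we have $D_2(t)=D(t)$.
\end{proposition}

\begin{proof}
Let $p$ be anisotropic, and identify $Z(\Q_p)$ with the norm-one group of $\Q_p(\ii)$.
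By the duality used for \eqref{eq:signed}, $\ord_pD_2(t)$ is the least valuation of the total weight of a $\Z_p$-combination of points whose power sums of degrees $\pm1,\ldots,\pm t$ vanish.
The points may be taken from any dense subset.

Suppose that $p\equiv3\pmod4$.
The group is isomorphic to $\Z/(p+1)\times\Z_p$, and we fix a topological generator $g$.
Combinations of the points $g^j$, $j\geq0$, correspond to polynomials $W\in\Z_p[X]$, and the total weight is $W(1)$.
The power sums vanish exactly when $W$ is divisible by the monic polynomial $\prod_{0<|k|\leq t}(X-g^k)$.
Now $\ord_p(1-g^k)$ equals $1+\ord_pk$ if $p+1\mid k$, and is zero otherwise.
The least valuation is thus $2r_p+2\ord_p(r_p!)$.

Suppose that $p=2$.
Each point is a power of $\ii$ times a point congruent to $1$ modulo $4$.
The logarithm identifies the group of the latter points with $4\ii\Z_2$, and we fix a topological generator $g$ of this group.
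A combination now corresponds to $W=\sum_{j=0}^3Y^jW_j(X)$ with $W_j\in\Z_2[X]$, and its $k$-th power sum is $W(\ii^k,g^k)$.
Put
\[
f_j=\prod_{\substack{0<|k|\leq t\\k\equiv j\ (4)}}(X-g^k)\equiv(X-1)^{\deg f_j}\pmod4.
\]
The degrees of $f_0,f_1,f_2$ are $2r$, $\lceil t/2\rceil$ and $2\lfloor(t+2)/4\rfloor$.
The power sums vanish exactly when
\[
W(1,X)=af_0,\qquad W(-1,X)=bf_2,\qquad W(\ii,X)=cf_1
\]
with $a,b\in\Z_2[X]$ and $c\in\Z_2[\ii][X]$.
Solving for the $W_j$, we see that a triple $(a,b,c)$ occurs if and only if
\begin{equation}\label{eq:glue}
af_0+bf_2\equiv2\Re(cf_1),\qquad af_0-bf_2\equiv2\Im(cf_1)\pmod4.
\end{equation}

If $t=4r$, the three degrees agree, and $(1,1,1)$ satisfies \eqref{eq:glue}.
If $t=4r+1$, the coefficients of $(X-1)^{2r}$ give $a(1)\pm b(1)\equiv0\pmod4$.
So $a(1)$ is even, and $(2,2,0)$ is a solution.
If $t\geq4r+2$, the same coefficients give $4\mid a(1)$, and $(4,0,0)$ is a solution.
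The least value of $\ord_2a(1)$ is therefore $\min\{2,t-4r\}$.
The total weight is $a(1)f_0(1)$, and
\[
\ord_2f_0(1)=2\sum_{j=1}^r(4+\ord_2j)=8r+2\ord_2(r!).\qedhere
\]
\end{proof}

\subsection{The spheres $\mathbb S^2$ and $\mathbb S^3$}

In this subsection $d\in\{3,4\}$, and $|\cdot|$ is the $2$-adic absolute value, except that $|\mm|$ is the total degree of a multi-index $\mm$.
Put
\[
B(l)=\begin{cases}2^{3l/2-\mathsf s(l)},&d=3,\\2^{3l/2-\mathsf s(l)-\mathsf s(l+2)},&d=4.\end{cases}
\]
Recall that $|l!|=2^{\mathsf s(l)-l}$.
Since $\mathsf s$ is subadditive and $2^{\mathsf s(n)}\leq n+1$,
\begin{equation}\label{eq:B}
B(l)\leq(m-l+1)^22^{-3(m-l)/2}B(m)\leq C2^{-4(m-l)/3}B(m)\qquad(l\leq m).
\end{equation}

Let $\omega$ be a primitive cube root of unity.
For $d=3$, put $w=x_1+\omega x_2+\omega^2x_3$ and $2u_1+1=x_1+x_2+x_3$.
For $d=4$, the space $\Q^4$ has an orthogonal basis with squared lengths $1,3,2,6$.
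So the form is rationally equivalent to $w\overline w+2u\overline u$, where $w,u\in\Q(\omega)$, and we write $u=u_1+\omega u_2$.
With $\bu=(u_1,\ldots,u_{d-2})$, the sphere is in both cases
\[
w\overline w=1-2\kappa(\bu),\qquad
\kappa=\begin{cases}u_1^2+u_1,&d=3,\\u_1^2-u_1u_2+u_2^2,&d=4.\end{cases}
\]
Nonzero norms from $\Q_2(\omega)$ have even valuation.
Hence $\bu\in\Z_2^{d-2}$ at every point of $Z(\Q_2)$.

\begin{lemma}\label{lem:moments}
We have $\bigl|\mu\binom{\bu}{\mm}\bigr|\leq CB(|\mm|)$ for every $\mm$, and $\max_{m\leq t}\bigl|\mu\binom{u_1}m\bigr|\geq B(t)/C$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:divided}
|\mu(\bu^{\mathbf l}/\mathbf l!)|\leq CB(|\mathbf l|),\qquad|\mu(u_1^l/l!)|\geq B(l)\quad\text{for even }l.
\end{equation}
For $d=3$, the real variable $u_1$ is uniformly distributed between $\alpha_\pm=(-1\pm\sqrt3)/2$.
Thus
\[
\mu(u_1^l)=\sum_{k=0}^l\binom lk\frac{(\sqrt3)^k}{k+1}\alpha_-^{l-k}=\frac1{l+1}\sum_{k=0}^l\alpha_+^k\alpha_-^{l-k}.
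\]
Here $|\alpha_\pm|=\sqrt2$ and $|\alpha_+/\alpha_--1|<1$.
The first sum gives $|\mu(u_1^l)|\leq C2^{l/2}$, and the second gives $|\mu(u_1^l)|=2^{l/2}$ for even $l$.

For $d=4$, the complex variable $\sqrt2u$ is uniformly distributed on the unit disc.
So $\mu(u^j\overline u^k/(j!k!))$ vanishes for $j\neq k$.
For $j=k$ it equals $2^{-j}/(j!(j+1)!)$, which has absolute value $2B(2j)$.
Each $u_i$ is a linear combination of $u$ and $\overline u$ with unit coefficients in $\Z_2[\omega]$, and \eqref{eq:divided} follows.

Write $[T^m]$ for the coefficient of $T^m$.
In each variable,
\[
\binom Xm=\sum_{l\leq m}[T^m]\bigl(\log(1+T)\bigr)^l\,\frac{X^l}{l!},\qquad
\frac{X^l}{l!}=\sum_{m\leq l}[T^l](e^T-1)^m\binom Xm.
\]
Since $\ord_2((k+1)!)\leq k$, the coefficients have absolute values at most $2^{m-l}$ and $2^{l-m}$, respectively.
The first identity, with \eqref{eq:divided} and \eqref{eq:B}, gives the upper bound.

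For the lower bound, let $l$ be the even member of $\{t-1,t\}$, so that $B(l)\asymp B(t)$.
The second identity gives $m\leq l$ with
\[
B(l)\leq2^{l-m}\Bigl|\mu\binom{u_1}m\Bigr|\leq C2^{-(l-m)/3}B(l).
\]
Hence $l-m\leq C$, and the first of these inequalities gives the assertion.
\end{proof}

\begin{proposition}\label{prop:D34}
For $d=3,4$, we have $D_d(t)\asymp B(t)$.
\end{proposition}

\begin{proof}
The functions $\binom{u_1}m$ are $\Z_2$-valued, so Lemma~\ref{lem:moments} gives the lower bound.

For the upper bound, let $F\in\cP_t(\Q_2)$ be $\Z_2$-valued.
Write $w^{[k]}=w^k$ for $k\geq0$ and $w^{[k]}=\overline w^{-k}$ for $k<0$.
Over $\Q_2(\omega)$ we have
\[
F=\sum_{|\mm|\leq t}\ \sum_{k=-(t-|\mm|)}^{t-|\mm|}c_{k,\mm}w^{[k]}\binom\bu\mm,\qquad\mu(F)=\sum_{\mm}c_{0,\mm}\,\mu\binom\bu\mm.
\]
Put $f_\mm(z)=\sum_kc_{k,\mm}z^k$, and let $\|f\|$ now denote the largest $2$-adic absolute value of a coefficient of $f$.
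By Lemma~\ref{lem:moments} and \eqref{eq:B}, it is enough to prove that
\begin{equation}\label{eq:coeff}
\|f_\mm\|\leq C2^{4(t-|\mm|)/3}.
\end{equation}

We need two observations.
Let $\Delta$ be the forward difference operator.
First, suppose that $h=\sum b_{\mathbf n}(\varpi\bu)^{\mathbf n}$ with $|b_{\mathbf n}|\leq1$ and $|\varpi|<1$.
The number $\Delta^nX^j|_{X=0}$ is a multiple of $n!$, is zero for $j<n$, and equals $n!$ for $j=n$.
Hence
\begin{equation}\label{eq:difference}
\Delta^{\mathbf n}h(0)=\varpi^{|\mathbf n|}\mathbf n!\,(b_{\mathbf n}+\epsilon),\qquad|\epsilon|<1.
\end{equation}
By translation, $|\Delta^{\mathbf n}h|\leq|\varpi^{|\mathbf n|}\mathbf n!|$ at every integer point.

Second, let $T$ be the norm-one group of $\Q_2(\omega)$.
Suppose that a Laurent polynomial $g$ has $\|g\|=1$, and that its reduction has exponents in $[-e,e]$.
Then
\begin{equation}\label{eq:three}
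\sup_T|g|\geq2^{-4e/3}.
\end{equation}
Indeed, at one of the three cube roots of unity $\zeta$, the reduction vanishes to order $n\leq2e/3$.
Substitute $z=\zeta(1+2\omega s)/(1+2\overline\omega s)$, which lies in $T$ for $s\in\Z_2$.
Since $\omega-\overline\omega$ is a unit, $g$ becomes an integral power series in $2s$ whose $n$-th coefficient is a unit.
By \eqref{eq:difference}, its $n$-th difference at $0$ has absolute value $|2^nn!|\geq4^{-n}$.
This proves \eqref{eq:three}.

Let $\varphi\in X\Z[[X]]$ satisfy $\varphi-\varphi^2=X$, and put $a(\bu)=1+\omega\varphi(2\kappa(\bu))$.
This is an integral power series in $\sqrt2\,\bu$, and $a\overline a=1-2\kappa$.
Thus $w=za(\bu)$ gives a point of $Z(\Q_2)$ for all $z\in T$ and $\bu\in\Z_2^{d-2}$.
After this substitution, put $g_\mm(z)=\Delta_\bu^\mm F|_{\bu=0}$.
Then $|g_\mm|\leq1$ on $T$, and the Leibniz rule gives
\[
g_\mm(z)=f_\mm(z)+\sum_{\mm'<\mm}\sum_kc_{k,\mm'}z^k\binom\mm{\mm'}\bigl(\Delta^{\mm-\mm'}a^{[k]}\bigr)(\mm').
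\]
Here multi-indices are ordered coordinatewise.
Put $\beta_\mm=\|f_\mm\|/|(\sqrt2)^{|\mm|}\mm!|$.
Suppose that $\beta_\mm$ is positive and exceeds $\beta_{\mm'}$ for all $\mm'<\mm$.
The first observation then gives $\|g_\mm-f_\mm\|<\|f_\mm\|$.
Applying \eqref{eq:three} to a scalar multiple of $g_\mm$, we obtain $\|f_\mm\|\leq2^{4(t-|\mm|)/3}$.

For an arbitrary $\mm$ with $f_\mm\neq0$, choose a minimal $\mm'\leq\mm$ with $\beta_{\mm'}\geq\beta_\mm$.
The preceding bound applies to $\mm'$.
With $n=|\mm|-|\mm'|$, we find
\[
\|f_\mm\|\leq\|f_{\mm'}\|\,\bigl|(\sqrt2)^n\mm!/\mm'!\bigr|\leq2^{4(t-|\mm|+n)/3}\,2^{-3n/2}(n+1)^2.
\]
This proves \eqref{eq:coeff}.
\end{proof}

\section{Possible Sizes and Open Problems}\label{sec:sizes}

\subsection{Proofs of the main theorems}

Take $C_0$ from Proposition~\ref{prop:iso} and the corresponding $C_1$ from Theorem~\ref{thm:global}.
As there, put $\theta=2t+\log N$.
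We use the fact that $\theta^{C_1}/N\to0$ as $N/2^t\to\infty$, uniformly in $t$.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The design identity extends linearly to $\cP_t(\Q_p)$.
So a rational design $\mathfrak X$ satisfies $|\mathfrak X|\mu(F)\in\Z_p$ for every $\Z_p$-valued $F$, and hence $D_d(t)$ divides $|\mathfrak X|$.

Conversely, let $N\geq C_d^{\,t}$ be a multiple of $D_d(t)$, with $C_d$ sufficiently large.
Then $\theta^{C_1}\leq N/2$.
Propositions~\ref{prop:iso} and~\ref{prop:aniso}(a) give $(\mathrm L_p)$ for all $p$, and Theorem~\ref{thm:global} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), we have $D_2(t)=D(t)$ by Proposition~\ref{prop:D2}.
Since $\log D(t)=t\log t+O(t)$, this integer exceeds the threshold in Theorem~\ref{thm:large} for all large $t$.

For (ii), the lower bounds follow from Theorem~\ref{thm:large} and Proposition~\ref{prop:D34}.
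That proposition also gives $D_d(t)\geq2^t/C$.
Put $N=kC_2D_d(t)$, where $k$ is a sufficiently large integer independent of $t$.
Then $\theta^{C_1}\leq kD_d(t)/2$.
Proposition~\ref{prop:aniso}(b) gives $(\mathrm L_2)$, and Proposition~\ref{prop:iso} gives $(\mathrm L_p)$ for odd $p$.
Hence $N\in\cN_d(t)$.

For (iii), every prime is isotropic.
Proposition~\ref{prop:iso} and Theorem~\ref{thm:global} show that every $N\geq C_d2^t$ occurs.

Finally, let $\mathfrak X$ be a rational $t$-design with $d\geq5$.
The null vectors span $\Q_2^d$.
After scaling one of them, we obtain a null vector $u$ such that $h(x)=\langle x,u\rangle$ lies in $\Z_2$ on $\mathfrak X$ and is odd at some point of $\mathfrak X$.
All powers of $h$ are harmonic, so $\sum_{x\in\mathfrak X}\binom{h(x)}k=0$ for $1\leq k\leq t$.
The indicator function of the odd $2$-adic integers is $\sum_{k\geq1}(-2)^{k-1}\binom Xk$.
The number of points of $\mathfrak X$ at which $h$ is odd is therefore a positive multiple of $2^t$.
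\end{proof}

\subsection{Open problems}

Theorem~\ref{thm:large} and Proposition~\ref{prop:D2} give $\gcd\cN_2(t)=D(t)$ for every $t$.
This divisor is attained for $t\leq3$ by the sets $\{\pm1\}$ and $\{\pm1,\pm\ii\}$, for $4\leq t\leq7$ by \cite{CHY,MSS}, and for $t\geq t_0$ by Theorem~\ref{thm:main}.

\begin{problem}
Does $D(t)$ belong to $\cN_2(t)$ for every $t$?
The first case is that of a rational $8$-design with $1\,040\,449\,536$ points.
\end{problem}

\begin{problem}
For fixed $d\geq5$, does $2^{-t}\min\cN_d(t)$ converge as $t\to\infty$?
\end{problem}

\end{document}
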